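\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\lsa}{{\rm lsa}}
\newcommand{\an}{{\rm an}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\ff}{{\mathbf f}}

\begin{document}

\title{Trinets Encode Forcible Phylogenetic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Semple and Toft proved that a rooted binary orchard network with vertex set $V$ is determined by its trinets, and gave an $O(|V|^6)$ algorithm for rebuilding it. We extend their theorem to forcible networks, whose leaves form a zero forcing set when all arcs are reversed, and we allow reticulations of any in-degree. Every orchard network is forcible but, on a fixed set of at least three leaves, almost no binary forcible network with many reticulations is orchard. We rebuild a binary forcible network on $X$ from its trinets in $O(|X|^3|V|\log|V|)$ arithmetic operations. Lastly, we determine exactly which degree bounds suffice for orchard networks. They are encoded by their trinets if all in-degrees, or all out-degrees, are at most two, and this fails as soon as both may be three.
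\end{abstract}

\maketitle

\section{Introduction}

One way to infer the evolutionary history of a large set of species is to infer the histories of small subsets and then fit them together. This can succeed only if the small histories determine the large one. For rooted phylogenetic trees, subsets of size three are enough. For phylogenetic networks, which also record events such as hybridisation and lateral gene transfer, the answer depends on the network.

Huber and Moulton~\cite{hub13} introduced trinets, the subnetworks on three leaves, and showed that they encode level-$1$ networks. Van Iersel and Moulton~\cite{ier14} did the same for binary level-$2$ and binary tree-child networks. Semple and Toft~\cite{sem21} then extended the tree-child result to binary orchard networks. On the other hand, trinets do not encode all networks~\cite{hub15}, nor even all level-$3$ networks~\cite{ier22}. To our knowledge, binary level-$2$ and binary orchard networks remain the largest classes known to be encoded; see~\cite{hol26} for a recent account and for the semi-directed analogue.

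In this paper, we strengthen the theorem of Semple and Toft in three ways. We enlarge the class of networks, we find how far the word ``binary'' can be removed, and we give a faster algorithm. Some definitions are needed to state the results. All paths are directed, and $X$ is a finite set.

\medskip
\noindent{\bf Phylogenetic networks.} A {\em phylogenetic network on $X$} is an acyclic directed graph without parallel arcs in which
\begin{enumerate}[{\rm (i)}]
\item a unique vertex, the {\em root}, has in-degree zero, and its out-degree is at least two;
\item the vertices of out-degree zero, the {\em leaves}, are the elements of $X$ and have in-degree one; and
\item each other vertex is either a {\em tree vertex}, of in-degree one and out-degree at least two, or a {\em reticulation}, of in-degree at least two and out-degree one.
\end{enumerate}
It is {\em semi-binary} if all out-degrees are at most two, and {\em binary} if all in-degrees are also at most two. If there is a path from $u$ to $v$, possibly of length zero, then $u$ is an {\em ancestor} of $v$ and $v$ is a {\em descendant} of $u$. An ancestor of a set is an ancestor of one of its members. The parent of a leaf $x$ is written $p_x$. Isomorphisms fix the leaves.

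\medskip
\noindent{\bf Orchard networks.} Two leaves $a$ and $b$ form a {\em cherry} if $p_a=p_b$, and a {\em reticulated cherry} $(a,b)$ if $p_b$ is a reticulation and $(p_a,p_b)$ is an arc. To {\em pick} the pair, delete $b$ in the first case and $(p_a,p_b)$ in the second, and suppress any vertex left with in-degree one and out-degree one. A network is {\em orchard} if some sequence of picks leaves a single leaf joined to the root. This class is due to~\cite{erd19,jan21}; for the non-binary case, see also~\cite{ier22b}.

\medskip
\noindent{\bf Trinets.} Let $\cN$ be a phylogenetic network on $X$, and let $A\subseteq X$. A vertex lying on every path from the root to an element of $A$ is a {\em stable ancestor} of $A$, and $\lsa(A)$ denotes the lowest of these. We call $\cN$ {\em recoverable} if $\lsa(X)$ is its root. The network $\cN_A$ {\em exhibited} on $A$ is formed by taking the union of all paths from $\lsa(A)$ to $A$, and then suppressing vertices of in-degree one and out-degree one and merging parallel arcs for as long as possible. If $|A|=3$, then $\cN_A$ is a {\em trinet} of $\cN$, and $Tn(\cN)$ is the set of these. We say that $Tn(\cN)$ {\em encodes} a recoverable network $\cN$ if every recoverable network with the same trinets, up to isomorphism, is isomorphic to $\cN$. The competing network may have arbitrary degrees.

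The following is the main result of~\cite{sem21}, where all networks are binary.

\begin{theorem}\label{old}
A binary orchard network with at least three leaves and vertex set $V$ is encoded by its trinets, and can be reconstructed from them in time $O(|V|^6)$.
\end{theorem}

\noindent{\bf Forcible networks.} Colour the leaves of a phylogenetic network, and repeatedly apply the following rule:
\begin{quote}
if a coloured vertex $u$ has exactly one uncoloured parent $q$, then colour $q$.
\end{quote}
We say that $u$ {\em forces} $q$. An available move stays available until its target is coloured, so the final outcome does not depend on the order of the moves. The network is {\em forcible} if every vertex is eventually coloured. This is the zero forcing process of~\cite{aim08,bar09}, run against the direction of the arcs.

Orchard networks are forcible, and forcible networks are recoverable (Lemma~\ref{forcible}). A network is also forcible if, for each reticulation, all but at most one of its parents have a path to a leaf that avoids reticulations. Indeed, the vertices with such a path can be coloured first and then, working upwards, each remaining vertex is forced by one of its children. This covers the binary nearly tree-child networks of~\cite{gam16}. For fixed $X$ with $|X|\ge 3$, the number of binary orchard networks with $k$ reticulations is at most exponential in $k$, while at least $k!$ binary networks with $k$ reticulations are forcible (Section~\ref{examples}).

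Our main result is the next theorem.

\begin{theorem}\label{main}
Let $\cN$ be a forcible network on $X$ with vertex set $V$, where $|X|\ge 3$.
\begin{enumerate}[{\rm (i)}]
\item If $\cN$ is semi-binary, then $Tn(\cN)$ encodes $\cN$.
\item If $\cN$ is binary, then it can be reconstructed from $Tn(\cN)$ using $O(|X|^3|V|\log|V|)$ arithmetic operations and comparisons on numbers with $O(|V|)$ bits.
\end{enumerate}
\end{theorem}

The input in (ii) consists of $\binom{|X|}{3}$ networks with up to $|V|$ vertices each. With fast integer multiplication, the number of bit operations is $O(|X|^3|V|^2)$, and hence $O(|V|^5)$, up to logarithmic factors. For orchard networks, the dependence on degree bounds can be settled completely.

\begin{theorem}\label{degrees}
Let $i,o\ge 2$. Every orchard network with at least three leaves, in-degrees at most $i$, and out-degrees at most $o$ is encoded by its trinets if and only if $i=2$ or $o=2$.
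\end{theorem}

Section~\ref{exhibit} contains general lemmas on exhibited subnetworks. In Section~\ref{marking}, we show how agreement of trinets spreads from the leaves to the interior of a network. Theorems~\ref{main} and~\ref{degrees} are proved in Section~\ref{proofs}, apart from the counterexample needed for the latter. That example, three others, and two open questions make up Section~\ref{examples}.

We close the introduction with two remarks. First, Lemmas~\ref{transitive} and~\ref{pairs} generalise Lemmas~2.6 and~2.7 of~\cite{sem21}, and the case $i=2$ of Theorem~\ref{degrees} uses the cherry-picking induction of that paper. The flows in our algorithm are weighted versions of the path counts in~\cite{car09,erd19}, and Lemma~\ref{flows} adapts the null-vector argument of~\cite{aim08}.

Second, the arXiv version of~\cite{sem21} locates a reticulation arc inside a trinet by comparing two vertices in isomorphic copies of a two-leaf network. This comparison is ambiguous if an automorphism exchanges the two vertices, which can happen (Section~\ref{examples}). Our proofs never locate such an arc. They list the subnetworks seen through all arcs into a reticulation, and cancel those that are already known. In particular, they do not rely on Theorem~\ref{old}.

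\section{Exhibiting Lemmas}\label{exhibit}

It is convenient to {\em plant} each network by adding a new vertex $\rho$ and an arc from $\rho$ to the root, which thereby becomes a tree vertex. Networks are planted throughout Sections~\ref{exhibit}--\ref{proofs}, and ``root'' still means the child of $\rho$. The root forces $\rho$, so forcibility is unaffected.

Let $G$ be an acyclic directed graph with unique source $\rho$, and let $S$ be a non-empty set of vertices. Take the subgraph induced by the ancestors of $S$, and apply the following {\em steps} for as long as possible: merge two parallel arcs, or suppress a vertex outside $S$ of in-degree one and out-degree one. The result is the {\em view} $G[S]$, and its vertices are said to {\em survive}. We omit set braces, writing $G[u,v]$ for example, and we allow repetitions in such a list.

At any stage, $u$ is a parent of $v$ precisely if $G$ has a path from $u$ to $v$ whose internal vertices have all been suppressed. A vertex with one parent and one child keeps this property when another vertex is suppressed, so $G[S]$ does not depend on the order of the steps. Steps never increase degrees, and they preserve ancestry and stable ancestry among the remaining vertices.

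If $v$ is an ancestor of $S$, then all paths from $\rho$ to $v$ have the same last surviving vertex $w(v)$. This follows by induction, since a vertex has only one parent when it is suppressed. The parents in $G[S]$ of a surviving vertex are the vertices $w(p)$, where $p$ ranges over its parents in $G$. Also, if $u$ is an ancestor of $v$, then $w(u)$ is an ancestor of $w(v)$.

\begin{lemma}\label{transitive}
A step that suppresses no element of $T$ does not change the view from $T$. In particular, if all elements of $T$ survive in $G[S]$, then $G[T]=(G[S])[T]$.
\end{lemma}

\begin{proof}
Consider the head of the arc that results from the step. If it is an ancestor of $T$, then the step is also a step in the subgraph induced by the ancestors of $T$. Otherwise, the step leaves that subgraph unchanged.
\end{proof}

We will often use Lemma~\ref{transitive} without comment. The next lemma says that survival is always witnessed by two vertices, one of which may be prescribed.

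\begin{lemma}\label{pairs}
Let $e\in S$, and let $v$ be an ancestor of $e$. Then $v$ survives in $G[S]$ if and only if it survives in $G[e,y]$ for some $y\in S$.
\end{lemma}

\begin{proof}
One direction follows from Lemma~\ref{transitive}. For the other, let $H=G[S]$, and let $D$ be the set of ancestors of $e$ in $H$ that survive in none of the views $H[e,y]$ with $y\in S$. Suppose that $D\ne\emptyset$. Fix a sequence of steps producing $H[e]$, and let $v$ be the first element of $D$ that it suppresses. Note that $v\notin S\cup\{\rho\}$.

Suppose that $v$ has distinct parents $p$ and $p'$ in $H$, named so that $p$ is not an ancestor of $p'$. While $p$ is present, $v$ has two parents, namely $p$ and some ancestor of $p'$. So any sequence of steps that suppresses $v$ suppresses $p$ earlier. Hence $p\in D$, contrary to the choice of $v$.

Thus $v$ has one parent and, as no step applies to $H$, at least two children. One of them, $c$, is an ancestor of $e$. Let $c'$ be another. If $c'$ is an ancestor of $e$, the argument above applies to whichever of $c$ and $c'$ is not a descendant of the other. If not, choose a descendant $y\in S$ of $c'$. When $v$ is suppressed in forming $H[e,y]$, its only child is both a descendant of $c'$ and an ancestor of $e$, a contradiction.
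\end{proof}

Unlike a trinet, a view includes the part of the network above the lowest stable ancestor. For recoverable networks, this adds no information.

\begin{lemma}\label{planting}
Let $\cN$ and $\cM$ be recoverable networks on $X$ with the same trinets, where $|X|\ge 3$. Then $\cN[A]\cong\cM[A]$ for all non-empty $A\subseteq X$ with $|A|\le 3$.
\end{lemma}

\begin{proof}
We may assume that $|A|=3$. The lowest stable ancestor of two or more leaves is never suppressed in a view from a set containing them, since its only child at that moment would be a lower stable ancestor. So such vertices can be recognised in trinets.

Let $d$ and $d'$ be $\lsa(A)$ in $\cN$ and $\cM$, respectively, and fix $x\in A$. The stable ancestors of $x$ lie on a path, so $d=\lsa(\{x,y\})$ for some $y\in A$. As $\cN_A\cong\cM_A$, we have $d'=\lsa(\{x,y\})$ in $\cM$. Similarly, by recoverability, there are leaves $z$ and $z'$ such that $\lsa(\{x,z\})$ is the root in $\cN$ and $\lsa(\{x,z'\})$ is the root in $\cM$. A trinet containing $x$, $z$, and $z'$ shows that $\lsa(\{x,z\})$ is an ancestor of $\lsa(\{x,z'\})$ in $\cM$, so it is the root there too.

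Let $B$ be a $3$-element subset of $X$ containing $x$, $y$, and $z$. Then $\cN[B]$ and $\cM[B]$ are the planted trinets on $B$, and an isomorphism between them takes $d$ to $d'$. Hence $\cN[d]\cong\cM[d']$. Finally, $d$ is a cut vertex of the subgraph induced by the ancestors of $A$ and is never suppressed. So $\cN[A]$ is obtained by identifying the vertex $d$ of $\cN[d]$ with the root of the unplanted trinet $\cN_A$. The same holds for $\cM$.
\end{proof}

\begin{lemma}\label{degree}
If a network $\cM$ has a vertex of in-degree (resp.\ out-degree) at least three, then so does its view from some set of at most three leaves.
\end{lemma}

\begin{proof}
Note that $\cM[X]=\cM$. Suppose that $v$ has parents $p_1,p_2,p_3$, where neither $p_1$ nor $p_2$ is an ancestor of $p_3$. Let $x$ be a leaf below $v$. By Lemma~\ref{pairs}, for $i\in\{1,2\}$ there is a leaf $y_i$ such that $p_i$ survives in $\cM[x,y_i]$. Then $v$ has three distinct parents $p_1,p_2,w(p_3)$ in $\cM[v,x,y_1,y_2]$, and so this view equals $\cM[x,y_1,y_2]$.

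Now suppose that $v$ has children $c_1,c_2,c_3$, where $c_i$ is not a descendant of $c_j$ if $i<j$. Choose leaves $x_3,x_2,x_1$ in this order. If $c_i$ is an ancestor of a previously chosen leaf $x$, choose $x_i$ so that $c_i$ survives in $\cM[x,x_i]$. Otherwise, choose $x_i$ below $c_i$. Let $t_i$ be the first vertex of $\cM[v,x_1,x_2,x_3]$ on a path from $c_i$ to $\{x_i,\ldots,x_3\}$. It is a child of $v$ in that view. If $i<j$, then either $t_i=c_i$, which is not a descendant of $c_j$, or $c_i$ is not an ancestor of $\{x_j,\ldots,x_3\}$. In both cases $t_i\neq t_j$. So $v$ has three children in this view, which therefore equals $\cM[x_1,x_2,x_3]$.
\end{proof}

\begin{lemma}\label{forcible}
\begin{enumerate}[{\rm (i)}]
\item Every orchard network is forcible.
\item If $u$ is a tree vertex of a forcible network, then no vertex other than $u$ lies on every path from $u$ to a leaf. In particular, forcible networks are recoverable.
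\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we use induction on the number of picks. Let $\cN'$ be obtained from $\cN$ by picking a pair with leaves $a$ and $b$, and suppose that $\cN'$ is forcible. In $\cN$, first colour $p_a$ and $p_b$. Then copy a forcing sequence of $\cN'$, letting $p_a$ or $p_b$, if it was suppressed, take the role of its leaf. The deleted arc causes no obstruction because its tail is coloured.

For (ii), suppose that $h\ne u$ lies on every such path, and let $R$ be the set of vertices other than $h$ on paths from $u$ to $h$. Every child of a vertex in $R$ lies in $R\cup\{h\}$, and every vertex forces at most once. So $R\cup\{h\}$ can be listed as $h=h_0,h_1,\ldots,h_k$, where $h_i$ forces $h_{i+1}$. When it does so, $h_{i+2},\ldots,h_k$ are uncoloured, and so are not parents of $h_i$. Thus each $h_i$ has at most one parent in $R$. This is impossible, as there are two different paths from $u$ to $h$.
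\end{proof}

\section{Marking Lemmas}\label{marking}

A {\em marked network on $K$} is obtained from a planted network by subdividing arcs, where $K$ consists of the leaves and the subdividing vertices. The elements of $K$ are {\em marks}. Each has one parent and at most one child. Two marked networks $\cN$ and $\cM$ on $K$ {\em agree} if, for all non-empty $S\subseteq K$ with $|S|\le 3$, some isomorphism from $\cN[S]$ to $\cM[S]$ fixes each element of $S$. Since $\cN[K]=\cN$, Lemma~\ref{pairs} shows that every ancestor of a vertex $e$ survives in $\cN[e,y]$ for some $y\in K$.

Our aim is to add marks to two agreeing networks, one at a time, without losing agreement. Throughout this section, $\cN$ and $\cM$ are agreeing marked networks on $K$, and $e$ is a mark whose parents in $\cN$ and $\cM$ are $v$ and $v'$, respectively, where $v\notin K$.

\begin{lemma}\label{parent}
\begin{enumerate}[{\rm (i)}]
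\item For all $y,z\in K$, the vertex $v$ survives in $\cN[e,y,z]$ if and only if $v'$ survives in $\cM[e,y,z]$. Moreover, some isomorphism from $\cN[v,e,y,z]$ to $\cM[v',e,y,z]$ fixes $e$, $y$, and $z$, and takes $v$ to $v'$.
\item The vertices $v$ and $v'$ are both $\rho$, both tree vertices, or both reticulations. They have the same parents in $K$ and the same children in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $v$ survives in $\cN[e,y]$, and choose $x\in K$ so that $v'$ survives in $\cM[e,x]$. Then $v$ and $v'$ are the parents of $e$ in $\cN[e,x,y]$ and $\cM[e,x,y]$, so they correspond under an isomorphism. Hence $v'$ survives in $\cM[e,y]$. By symmetry and Lemma~\ref{pairs}, the first assertion of (i) follows.

If $v$ and $v'$ survive, the second assertion is immediate. If not, then $v$ can be suppressed in $\cN[v,e,y,z]$, after which no step applies because $e$ has in-degree one. So $\cN[v,e,y,z]$ is $\cN[e,y,z]$ with the arc into $e$ subdivided, and likewise for $\cM$. This proves (i).

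If $v'\in K$, then (i) with $y=z=v'$ gives $v=v'$, a contradiction. Now choose $y\in K$ so that $v$ survives in $\cN[e,y]$. In this view, $v$ has no parent, at least two children, or at least two parents, according as it is $\rho$, a tree vertex, or a reticulation. The same is then true of $v'$ in $\cM[e,y]$.

Let $k\in K$ be a parent of $v$. By (i), $(k,v')$ is an arc of $\cM[v',k,y]$ for every $y\in K$. So the unique child $u$ of $k$ in $\cM$ is an ancestor of $v'$. Choosing $y$ so that $u$ survives in $\cM[v',y]$ gives $u=v'$. If instead $k$ is a child of $v$, choose $y$ so that the unique parent of $k$ in $\cM$ survives in $\cM[k,y]$; this parent must be $v'$. The converses follow by symmetry.
\end{proof}

For the rest of the section, $\cN$ and $\cM$ are semi-binary.

\begin{lemma}\label{tree}
Suppose that $v$ is a tree vertex. Use a new mark $f$ to subdivide either the arcs into $v$ and $v'$, or the arcs out of $v$ and $v'$ that do not end at $e$. Then the resulting marked networks agree.
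\end{lemma}

\begin{proof}
Let $y,z\in K$. In the first case, the view from $\{v,e,f,y,z\}$ is $\cN[v,e,y,z]$ with the arc into $v$ subdivided by $f$. In the second case, it is obtained from $\cN[v,e,y,z]$ by subdividing the second arc out of $v$ if there is one, and by adding $f$ as a child of $v$ otherwise. Indeed, suppressing or deleting $f$ in that view creates no parallel arcs, since $v$ and $e$ have in-degree one, and so leaves a graph to which no step applies. The same description holds for $\cM$. Now apply Lemma~\ref{parent}(i) and pass to the views from $\{f,y,z\}$.
\end{proof}

Reticulations need more care, because their incoming arcs may be merged in a view. Let $\alpha$ be an arc into a reticulation $r$, and let $\cN^\alpha$ be $\cN$ with $\alpha$ subdivided by a new mark $f$. For $j\ge 0$, a {\em $j$-fan} from $u$ to $r$ consists of a path $u,d_j,\ldots,d_1,f,r$ together with the arcs $(d_1,r),\ldots,(d_j,r)$.

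\begin{lemma}\label{fan}
Let $r$ be a reticulation of $\cN$, and let $r\in S\subseteq K\cup\{r\}$. For each arc $\alpha$ into $r$, there are an arc $\alpha_S$ of $\cN[S]$ into $r$ and an integer $j_S(\alpha)\ge 0$ such that
\begin{enumerate}[{\rm (i)}]
\item $\cN^\alpha[S\cup\{f\}]$ is $\cN[S]$ with $\alpha_S$ replaced by a $j_S(\alpha)$-fan;
\item $\sum_{\alpha:\,\alpha_S=\beta}2^{-j_S(\alpha)}=1$ for each arc $\beta$ of $\cN[S]$ into $r$; and
\item $j_S(\alpha)=\min_{y\in S}j_{\{r,y\}}(\alpha)$.
\end{enumerate}
\end{lemma}

As $\cN[S]$ has no parallel arcs, the fan in (i) is the longest one ending with $f,r$. So $\cN^\alpha[S\cup\{f\}]$ determines both $j_S(\alpha)$ and the pair $(\cN[S],\alpha_S)$.

\begin{proof}
Follow $\alpha$ through a sequence of steps producing $\cN[S]$. When the arc representing $\alpha$ is merged, or its tail is suppressed, the resulting arc represents $\alpha$. If two arcs into $r$ are merged, their common tail is a tree vertex, so it is not in $S$, and it now has in-degree one and out-degree one. We choose the sequence so that this tail is always suppressed next. Let $\alpha_S$ be the final representative of $\alpha$, and let $j_S(\alpha)$ be the number of merges in which its representative takes part.

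Copy the sequence in $\cN^\alpha$, omitting each such merge and the suppression that follows it. By induction, the copy is at each stage the current graph with the representative of $\alpha$ replaced by a fan, and each omission lengthens the fan by one. No step applies to the final copy, which proves (i).

For (ii), give each arc into $r$ weight one. When two arcs are merged, halve the weights of all the arcs they represent. The arcs with a common representative then always have total weight one.

For (iii), let $y\in S$. The sequence above, restricted to the ancestors of $\{r,y\}$, can be continued to produce $\cN[r,y]$. Hence $j_{\{r,y\}}(\alpha)\ge j_S(\alpha)$. Equality holds if the tail of $\alpha_S$ survives in $\cN[r,y]$, since then no further merge involves $\alpha_S$. By Lemma~\ref{pairs}, this happens for some $y\in S$.
\end{proof}

Taking $S=K\cup\{r\}$ in (iii) shows that each $\alpha$ has $j_{\{r,y\}}(\alpha)=0$ for some $y\in K$. The next lemma is the key to Theorem~\ref{main}(i).

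\begin{lemma}\label{reticulation}
Suppose that $v$ is a reticulation with at most one parent outside $K$. Then $v'$ has the same number of parents outside $K$. If this number is one, then subdividing the arcs from these parents to $v$ and $v'$ with a new mark $f$ gives marked networks that agree.
\end{lemma}

\begin{proof}
Write $r$ for both $v$ and $v'$. By Lemma~\ref{parent}, $r$ has the same parents in $K$ in both networks, and $\cN[r,y,z]\cong\cM[r,y,z]$ for all $y,z\in K$. Call an arc into $r$ {\em old} if its tail is in $K$, and {\em new} otherwise.

Fix $y,z\in K$, and let $S=\{r,y,z\}$. We define the {\em shape} of an arc $\beta$ of $\cN[S]$ into $r$ as follows, where isomorphisms fix the named vertices. If $r$ is an ancestor of $\{y,z\}$, the shape is the isomorphism class of the pair $(\cN[S],\beta)$. Otherwise, subdivide $\beta$ in $\cN[S]$ with $f$, and let the shape be the isomorphism class of the view from $\{f,y,z\}$. Shapes in $\cM[S]$ are defined in the same way, and the same case applies to both networks. For each arc $\alpha$ into $r$, we claim that
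\begin{enumerate}[(a)]
\item $j_S(\alpha)$ and the shape of $\alpha_S$ determine $\cN^\alpha[f,y,z]$, and
\item $\cN^\alpha[f,y,z]$ determines the shape of $\alpha_S$.
\end{enumerate}
Suppose first that $r$ is not an ancestor of $\{y,z\}$. Then the arcs $(d_i,r)$ of the fan in Lemma~\ref{fan}(i) disappear on passing to the ancestors of $\{f,y,z\}$. So $\cN^\alpha[f,y,z]$ is itself the shape of $\alpha_S$, and both claims hold. Now suppose that $r$ is an ancestor of $\{y,z\}$. Then (a) follows from Lemma~\ref{fan}(i). Since $f$ is not an ancestor of the other parents of $r$, the vertex $r$ survives in $\cN^\alpha[f,y,z]$, where it is the child of $f$. So this view equals $\cN^\alpha[S\cup\{f\}]$, and (b) follows.

Let $\alpha=(k,r)$ be old. The view $\cN^\alpha[k,f,y,z]$ is obtained from $\cN[k,y,z]$ by subdividing the arc out of $k$ with $f$ or, if there is no such arc, by adding $f$ as a child of $k$. The same holds in $\cM$. Thus $\cN^\alpha[f,y,z]\cong\cM^\alpha[f,y,z]$ and, by (b), $\alpha_S$ has the same shape in both networks. In the same way, $\cN[k,r,x]\cong\cM[k,r,x]$ gives $\cN^\alpha[f,r,x]\cong\cM^\alpha[f,r,x]$ for all $x\in S$. So, by Lemma~\ref{fan}(iii), $j_S(\alpha)$ is also the same in both networks.

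Let $\sigma$ be a shape. By Lemma~\ref{fan}(ii), the number of arcs of $\cN[S]$ into $r$ with shape $\sigma$ is the sum of $2^{-j_S(\alpha)}$ over all $\alpha$ such that $\alpha_S$ has shape $\sigma$. This number is the same for $\cM[S]$. Cancelling the terms belonging to old arcs gives
\begin{equation}\label{cancel}
\sum_{\substack{\alpha\text{ new in }\cN\\ \alpha_S\text{ has shape }\sigma}}2^{-j_S(\alpha)}
=\sum_{\substack{\alpha\text{ new in }\cM\\ \alpha_S\text{ has shape }\sigma}}2^{-j_S(\alpha)}.
\end{equation}
Summing over $\sigma$, we see that $\cM$ has a new arc if and only if $\cN$ does, and that the total on each side is at most one. If $\cM$ had two new arcs, we could choose $y$ and $z$ so that $j_S$ is zero on both, making the total at least two. So the two networks have equally many new arcs.

If each has one, then~\eqref{cancel} shows that, for all $y$ and $z$, these arcs have the same value of $j_S$ and give the same shape. By (a), the subdivided networks agree.
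\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{degrees}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Lemma~\ref{forcible}, $\cN$ is recoverable. Let $\cM$ be a recoverable network with the same trinets. By Lemma~\ref{planting}, $\cN$ and $\cM$ agree as marked networks on $X$. By Lemma~\ref{degree}, $\cM$ is semi-binary.

Call an arc of the original network $\cN$ {\em marked} if it ends at a leaf or has been subdivided. We follow a forcing sequence and subdivide unmarked arcs, so that the two networks continue to agree and all arcs out of coloured vertices are marked. Suppose that $u$ forces $q$. If $(q,u)$ is unmarked, then $u$ is not a leaf, so $u$ is the parent of a mark. All other arcs into $u$ are marked. So Lemma~\ref{tree} or Lemma~\ref{reticulation} allows us to mark $(q,u)$. If $q$ has a second outgoing arc and it is unmarked, then Lemma~\ref{tree} allows us to mark that arc too.

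At the end, we have agreeing marked networks $\cN^*$ and $\cM^*$ on a set $K$, and every arc of $\cN^*$ has exactly one end in $K$. Define $\varphi$ to be the identity on $K$. For each other vertex $v$ of $\cN^*$, choose a child $e$ of $v$, and let $\varphi(v)$ be the parent of $e$ in $\cM^*$. By Lemma~\ref{parent}(ii), $\varphi(v)$ is not in $K$ and has the same children in $K$ as $v$. Since each mark has one parent, $\varphi$ is well defined and injective.

By Lemmas~\ref{parent}(ii) and~\ref{reticulation}, $\varphi$ maps the parents of each vertex onto the parents of its image. Thus the image of $\varphi$ contains $X$ and is closed under taking parents, so it is all of $\cM^*$. Hence $\varphi$ is an isomorphism. Suppressing the added marks gives $\cN\cong\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degrees}]
The case $o=2$ follows from Lemma~\ref{forcible} and Theorem~\ref{main}(i), and Section~\ref{examples} gives a counterexample for $i,o\ge 3$. So let $i=2$. By Lemmas~\ref{planting}--\ref{forcible}, it suffices to prove the following: if $\cN$ and $\cM$ are agreeing networks on $X$ with in-degrees at most two, and $\cN$ is orchard, then $\cN\cong\cM$.

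We use induction on the number of arcs of $\cN$. If $|X|\le 3$, then $\cN=\cN[X]\cong\cM[X]=\cM$. Otherwise, let $a$ and $b$ form a cherry, or a reticulated cherry $(a,b)$, whose picking turns $\cN$ into an orchard network $\cN'$. We write $p_a$ and $p_b$ for the parents of $a$ and $b$ in either network. For each $y\in X$, the vertex $p_a$ survives in $\cN[a,b,y]$. So, by Lemma~\ref{parent}(i), the two networks have isomorphic views from $\{p_a,p_b,a,b,y\}$. Call this view $G_y$.

We first show that the same pair can be picked in $\cM$. For a cherry, this is Lemma~\ref{parent}(ii). For a reticulated cherry, $p_b$ is a reticulation of $\cM$, with parents $s$ and $t$ say, and each $G_y$ contains the arc $(p_a,p_b)$. Suppose that one of these parents, say $s$, is not a descendant of $p_a$ in $\cM$. Choose $y$ so that $t$ survives in $\cM[b,y]$. The parents of $p_b$ in $G_y$ are $t$ and $w(s)$, and $w(s)\neq p_a$. So $t=p_a$.

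Now suppose that $s$ and $t$ are both descendants of $p_a$. Then so is every parent of $p_b$ in every $G_y$, and hence so are both parents of $p_b$ in $\cN$. One of the latter is $p_a$. Therefore, in any view of $\cN$ in which $p_b$ has two parents, one is an ancestor of the other. Choosing $y$ and $z$ so that $s$ and $t$ survive in $\cM[b,y,z]$, we may thus assume that $t$ is an ancestor of $s$. If $t$ survives in $G_y$, then every parent of $p_b$ in $G_y$, including $p_a$, is a descendant of $t$. So again $t=p_a$.

Let $\cM'$ be obtained from $\cM$ by picking this pair. In either network, $p_a$ has a third child if and only if it has one in some $G_y$. Indeed, given a third child $c$, choose $y$ so that $c$ survives if $c$ is an ancestor of $b$, and choose $y$ below $c$ otherwise. So the pick suppresses $p_a$ in both networks or in neither. Consequently, $\cN$ and $\cM$ are recovered from $\cN'$ and $\cM'$ by the same operation. By induction, it remains to show that $\cN'$ and $\cM'$ agree.

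Let $S$ be a set of at most three of their leaves. If $b\notin S$, then $\cN'[S]=\cN[S]\cong\cM[S]=\cM'[S]$. So assume that $(a,b)$ is a reticulated cherry and $b\in S$. Let $H=\cN[S\cup\{p_b\}]$, which by Lemma~\ref{parent}(i) is isomorphic to $\cM[S\cup\{p_b\}]$.

Let $\alpha$ be an arc into $p_b$, and follow its representative through the steps producing $H$. Until the two arcs into $p_b$ are merged, no step changes the view from $S$ of the graph with the representative deleted. This is because the step either is also a step in that graph, or suppresses a vertex that is not an ancestor of $S$ there. If the two arcs become parallel, then deleting one is the same as merging them. Hence, if $p_b$ has one parent in $H$, then $(\cN-\alpha)[S]=\cN[S]$. The same holds in $\cM$, and we are done. Otherwise,
\[
(\cN-\alpha)[S]=(H-\bar\alpha)[S],
\]
where $\bar\alpha$ is the representative of $\alpha$ in $H$.

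If $a\in S$, then $(p_a,p_b)$ is represented by the arc from the parent of $a$ to $p_b$, and so $H$ determines $\cN'[S]$. If $a\notin S$, then $H$ determines the multiset of the two views $(\cN-\alpha)[S]$. One of them is $\cN'[S]$. In the other, $p_a$ is the only parent of $p_b$, so this view is $\cN[(S-\{b\})\cup\{a\}]$ with $a$ renamed $b$. The latter view is the same for $\cM$, and cancelling it gives $\cN'[S]\cong\cM'[S]$.
\end{proof}

\subsection{Algorithm}

The proof of Theorem~\ref{main}(i) compares views up to isomorphism, which is expensive. Our algorithm compares numerical summaries instead. For the rest of this section, $\cN$ is a planted binary forcible network.

The {\em walk} from a vertex $u$ repeatedly moves up an incoming arc, chosen uniformly at random, until it reaches $\rho$. For a vertex or arc $x$, let $\pi(u,x)$ be the probability that this walk uses $x$. The {\em flow} of $x$ is the non-zero vector $F(x)=(\pi(y,x))_{y\in X}$. The flow of a non-leaf vertex is the sum of the flows of its outgoing arcs, and the flow of a vertex is shared equally among its incoming arcs.

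\begin{lemma}\label{flows}
\begin{enumerate}[{\rm (i)}]
\item The two arcs out of a tree vertex have linearly independent flows.
\item Arcs with equal flows have the same head.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ and $h'$ be distinct vertices other than $\rho$ with $F(h)=cF(h')$, named so that $h$ is coloured no later than $h'$. The function $g(u)=\pi(u,h)-c\,\pi(u,h')$ vanishes on $X$. At every vertex other than $h$, $h'$, and $\rho$, it equals its average over the parents. So, until $h$ or $h'$ forces, $g$ vanishes on all coloured vertices. Hence $g(h)=0$, that is, $c\,\pi(h,h')=1$.

It follows that $F(h')=\pi(h,h')F(h)$, so every walk from a leaf that visits $h'$ has already visited $h$. In other words, $h$ lies on every path from $h'$ to a leaf. By Lemma~\ref{forcible}(ii), $h$ and $h'$ cannot be the two children of a tree vertex, which proves (i). By the same lemma, all vertices other than $h$ on a path from $h'$ to $h$ are reticulations. So an arc into $h'$ has at most half the flow of an arc into $h$, which proves (ii).
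\end{proof}

Fix a $2$-element subset $P$ of $X$, and use the subscript $P$ for the restriction of a vector to $P$. Working down from $\rho$, we define for each arc $e$ an arc $\an_P(e)$, its {\em anchor}, and a {\em code} $c_P(e)$. Let $v$ be the tail of $e$.
\begin{itemize}
\item If $v=\rho$, then $\an_P(e)=e$ and $c_P(e)=\bot$.
\item Let $v$ be a tree vertex with incoming arc $g$ and other outgoing arc $e'$. If $F_P(e')$ is a scalar multiple of $F_P(e)$, then $e$ has the anchor and code of $g$. Otherwise, $\an_P(e)=e$ and $c_P(e)$ is the {\em tree code} $(F_P(e),F_P(e'),c_P(g))$.
\item Let $v$ be a reticulation with incoming arcs $g_1$ and $g_2$. If these have the same anchor, then $e$ has their anchor and code. Otherwise, $\an_P(e)=e$ and $c_P(e)=(F_P(e),\{c_P(g_1),c_P(g_2)\})$, where the braces denote a multiset.
\end{itemize}
By induction, every walk that uses $e$ also uses its anchor, and $e$ has the same code as its anchor.

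\begin{lemma}\label{codes}
If $P\cup\{x\}\subseteq A\subseteq X$ and $|A|=3$, then the arc into $x$ has the same code in $\cN$ as in the planted trinet $\cN_A$.
\end{lemma}

\begin{proof}
Extend the definitions by letting anchors and codes pass unchanged through vertices of in-degree one and out-degree one. Restricting to the ancestors of $A$ removes only arcs with $F_P=0$, and so changes no remaining code. Every arc on a path from $\rho$ to $\lsa(A)$ now has $F_P$ equal to a positive multiple of $(1,1)$. So all these arcs are anchored at the arc out of $\rho$, and they can be replaced by that single arc.

Suppressing a vertex changes no code. Two parallel arcs have equal flows, so both have the anchor and code of the arc into their tail, and so does the arc out of their head. Thus merging them changes no code either.
\end{proof}

\begin{lemma}\label{tail}
Let $e$ be an arc with tail $v\neq\rho$. Given $F(e)$ and the codes $c_P(e)$ for all $P$, one can decide in $O(|X|^2)$ operations whether $v$ is a tree vertex and, if so, compute the flow of its other outgoing arc.
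\end{lemma}

\begin{proof}
Let $\ff=F(e)$. Call a pair $P$ {\em tight} if $c_P(e)\ne\bot$ and the first entry of $c_P(e)$ is $\ff_P$. Call a leaf $y$ {\em good} if
\begin{enumerate}[(1)]
\item some pair containing $y$ is tight and, if $\ff_y=0$, all such pairs are tight; and
\item for every tight pair $P$ containing $y$, the code $c_P(e)$ is a tree code whose second entry has a positive $y$-coordinate.
\end{enumerate}
The good leaves can be found in $O(|X|^2)$ operations.

If $v$ is a tree vertex, let $p=v$, and let $e'$ be its other outgoing arc. If $v$ is a reticulation, then it forces at most one of its parents, so it has a parent $p$ that is a tree vertex. In this case, let $e'$ be the arc out of $p$ other than $(p,v)$. Let $\bb_y$ be the probability that the walk from $y$ uses $e'$ but not $e$. Then $F(e')=\bb+\pi(v,e')\ff$, so $\bb$ and $\ff$ are linearly independent by Lemma~\ref{flows}(i). If $v$ is a tree vertex, then $\bb=F(e')$. We make two observations.
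\begin{enumerate}[(a)]
\item If $\bb_P$ is not a multiple of $\ff_P$, then $\an_P(e)=e$. For a tree vertex, this is the definition. For a reticulation, $(p,v)$ is its own anchor, and it cannot be the anchor of the other arc into $v$, as no walk uses both.
\item If $\bb_P\neq 0$, then $P$ is tight if and only if $\an_P(e)=e$. Indeed, if $\an_P(e)\ne e$, then this anchor is used by every walk that uses $e$ or visits $p$. So its flow is at least $\ff+\bb$ in each coordinate.
\end{enumerate}

We claim that $y$ is good if and only if $v$ is a tree vertex and $\bb_y>0$. Suppose that the latter holds. Then (b) gives (2). Also, $\bb_P$ is not a multiple of $\ff_P$ for some $P$ containing $y$, and for all such $P$ if $\ff_y=0$. So (a) gives (1).

Conversely, let $y$ be good. If $\bb_y>0$, then (1), (2), and (b) show that $v$ is a tree vertex. Suppose that $\bb_y=0$, and let $P=\{y,z\}$, where $\bb_z>0$. Then $P$ is tight, by (a) if $\ff_y>0$ and by (1) if $\ff_y=0$. By (b), $\an_P(e)=e$. Now (2) shows that $v$ is a tree vertex and $\bb_y>0$, a contradiction. This proves the claim.

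Thus $v$ is a tree vertex precisely if some leaf is good. In that case, the $y$-coordinate of $F(e')$ is the number in (2) if $y$ is good, and is zero otherwise.
\end{proof}

The algorithm, {\sc Construct Forcible}, maintains a set of {\em found} vertices, with their flows and in-degrees. An arc is {\em found} if its tail is, and is stored with its flow and its codes. By Lemma~\ref{flows}(ii), a found arc enters a found vertex $u\ne\rho$ exactly when its flow is $F(u)$ divided by the in-degree of $u$. So the arcs between found vertices are always known.

\begin{enumerate}[1.]
\item Declare the leaves found. For each leaf $x$ and pair $P$, compute the code of the arc into $x$ from a trinet containing $P\cup\{x\}$.

\item While some found vertex $u$ has exactly one incoming arc $e$ that is not found, do the following.
\begin{enumerate}[2.1]
\item Compute $F(e)$ from $F(u)$, and compute each code $c_P(e)$ as follows.
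\begin{itemize}
\item If $u$ is a leaf, use Step~1.
\item Let $u$ be a tree vertex with outgoing arcs $e_0$ and $e_1$. If $F_P(e_1)$ is a multiple of $F_P(e_0)$, take $c_P(e_0)$. Otherwise, take the last entry of $c_P(e_0)$.
\item Let $u$ be a reticulation with outgoing arc $e_0$ and other incoming arc $g$. If $c_P(e_0)=c_P(g)$, take this code. Otherwise, take the code left after removing one copy of $c_P(g)$ from the multiset in $c_P(e_0)$.
\end{itemize}
\item If $F(e)=(1,\ldots,1)$, the tail of $e$ is $\rho$. Otherwise, use Lemma~\ref{tail} to decide whether the tail is a tree vertex or a reticulation. Declare the tail found, and record its flow.
\item If the tail is a tree vertex, compute the codes of its incoming arc as in Step~2.1. Then compute the codes of its other outgoing arc from the definition.
\end{enumerate}

\item Return the graph on the found vertices, with $\rho$ deleted.
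\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Step~1 is correct by Lemma~\ref{codes}. Step~2.1 inverts the definition of the codes. For a reticulation, note that if $e_0$ is its own anchor, then $c_P(e_0)$ properly contains $c_P(g)$ and so differs from it. Step~2.2 is correct by Lemmas~\ref{flows}(ii) and~\ref{tail}. Each iteration of Step~2 is a forcing move, and the loop continues while such a move exists. Since $\cN$ is forcible, every vertex is found, and the output is isomorphic to $\cN$.

All flows have coordinates in $[0,1]$ that are multiples of $2^{-|V|}$. We store each distinct code once in a balanced search tree and refer to it by number, so that it is a record with a bounded number of entries. Each trinet has at most $|V|$ vertices, so Step~1 takes $O(|X|^3|V|)$ arithmetic operations and searches.

Step~2 has at most $|V|$ iterations. Each takes $O(|X|^2)$ arithmetic operations and searches for codes, together with a bounded number of searches for flow vectors. A search for a code takes $O(\log|V|)$ comparisons, and a search for a flow vector takes $O(|X|\log|V|)$. The total is $O(|X|^3|V|\log|V|)$.
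\end{proof}

\section{Examples}\label{examples}

In this section, networks are unplanted.

\medskip
\noindent{\bf Large in-degrees and out-degrees.} Let $k\ge 3$, and let the root of $\cN_k$ have children $u_1,\ldots,u_k$. Each $u_i$ has two children, a leaf $a_i$ and a common reticulation $r$, and the child of $r$ is a leaf $b$. Obtain $\cM_k$ by adding an arc from the root to $r$. Both networks are recoverable. They are also orchard, since picking $(a_1,b),(a_2,b),\ldots$ in turn produces a tree.

Let $A$ be a proper subset of the leaves with $|A|\ge 2$. If $b\notin A$, the added arc plays no role in the network exhibited on $A$. If $b\in A$, then some $a_i$ is not in $A$. Suppressing $u_i$ then creates an arc from the root to $r$, with which the added arc merges. So $\cN_k$ and $\cM_k$ exhibit the same network on every such $A$, although they are not isomorphic.

All in-degrees and out-degrees of $\cN_3$ are at most three, which completes the proof of Theorem~\ref{degrees}. Letting $k$ grow shows that no fixed size of subnetwork encodes all orchard networks of unbounded degree.

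\medskip
\noindent{\bf Forcible networks that are not orchard.} Let $\sigma$ be a permutation of $\{1,\ldots,k\}$. Take a root with children $t_1$ and $s$, paths $t_1,\ldots,t_k,x_1$ and $s,r_1,\ldots,r_k,x_3$, an arc $(s,x_2)$, and the arcs $(t_i,r_{\sigma(i)})$ for all $i$. This binary network is forcible: the leaf $x_1$ leads to the colouring of every $t_i$ and the root, $x_2$ forces $s$, and then $x_3$ leads to the colouring of every $r_i$. For $k\ge 2$, a pick is possible only if $\sigma(k)=k$, and it gives the network for the restricted permutation. So the network is orchard only if $\sigma$ is the identity.

Different permutations give non-isomorphic networks. Replacing $x_2$ by a tree, we obtain $k!$ binary forcible networks with $k$ reticulations on any $X$ with $|X|\ge 3$. In contrast, a binary orchard network on $X$ with $k$ reticulations is determined by a sequence of $|X|+k-1$ picks. So there are at most $(2|X|^2)^{|X|+k}$ of them.

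\medskip
\noindent{\bf One vertex short of forcible.} Four-leaf level-$3$ networks that are not encoded by their trinets were found in~\cite{ier22}. The following pair of this kind shows that the hypothesis of Theorem~\ref{main}(i) cannot be weakened by allowing one extra vertex to be coloured at the start.

Take the trees $T_1=((r_b,r_c),r_d)$ and $T_2=(r_b,(r_c,r_d))$, sharing only their leaves. Give $r_b$, $r_c$, and $r_d$ children $b$, $c$, and $d$, respectively, and join a new root to the roots of $T_1$ and $T_2$. For $i\in\{1,2\}$, form a network by attaching a leaf $a$ to the arc entering the root of $T_i$. The two networks are recoverable and not isomorphic. They have the same trinets, because $T_1$ and $T_2$ have the same restriction to any two of their leaves. However, if the common parent of $r_b$ and $r_c$ is coloured along with the leaves, then forcing colours every vertex of either network.

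\medskip
\noindent{\bf A symmetric subnetwork.} Let the root have children $u$ and $v$. Let $u$ have children $p_a$ and $p_z$, let $v$ have children $p_b$ and $p_c$, and add the arcs $(p_a,p_b)$ and $(p_c,p_z)$. With leaves $a$, $b$, $c$, and $z$ attached to their parents, this is a binary orchard network in which $(a,b)$ is a reticulated cherry. The network exhibited on $\{b,z\}$ has an automorphism exchanging $u$ and $v$, which are the two parents of $p_b$ there. This is the ambiguity mentioned in the introduction.

\medskip
Forcibility is not necessary for encoding. The network just exhibited on $\{b,z\}$ is not forcible, and neither are some of the level-$2$ networks covered by~\cite{ier14}. We also leave two questions open. Is every forcible network with in-degrees at most two encoded by its trinets, whatever its out-degrees? And do the trinets of an orchard network of arbitrary degrees determine it up to arcs that join the ends of a longer path, as the added arc of $\cM_k$ does?

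\begin{thebibliography}{99}

\bibitem{aim08} AIM Minimum Rank -- Special Graphs Work Group, Zero forcing sets and the minimum rank of graphs, Linear Algebra Appl.\ 428 (2008) 1628--1648.

\bibitem{bar09} F. Barioli, S.\,M. Fallat, H.\,T. Hall, D. Hershkowitz, L. Hogben, H. van der Holst, B. Shader, On the minimum rank of not necessarily symmetric matrices: a preliminary study, Electron.\ J. Linear Algebra 18 (2009) 126--145.

\bibitem{car09} G. Cardona, F. Rossell\'o, G. Valiente, Comparison of tree-child phylogenetic networks, IEEE/ACM Trans.\ Comput.\ Biol.\ Bioinform.\ 6 (2009) 552--569.

\bibitem{erd19} P.\,L. Erd\H{o}s, C. Semple, M. Steel, A class of phylogenetic networks reconstructable from ancestral profiles, Math.\ Biosci.\ 313 (2019) 33--40.

\bibitem{gam16} P. Gambette, A.\,D.\,M. Gunawan, A. Labarre, S. Vialette, L. Zhang, Solving the tree containment problem for genetically stable networks in quadratic time, in: Combinatorial Algorithms (IWOCA 2015), Lecture Notes in Comput.\ Sci.\ 9538, Springer, 2016.

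\bibitem{hol26} N. Holtgrefe, K.\,T. Huber, L. van Iersel, V. Moulton, Encoding level-3 semi-directed phylogenetic networks by quarnets and quinnets, arXiv:2610.07855 (2026).

\bibitem{hub15} K.\,T. Huber, L. van Iersel, V. Moulton, T. Wu, How much information is needed to infer reticulate evolutionary histories?, Syst.\ Biol.\ 64 (2015) 102--111.

\bibitem{hub13} K.\,T. Huber, V. Moulton, Encoding and constructing 1-nested phylogenetic networks with trinets, Algorithmica 66 (2013) 714--738.

\bibitem{ier22b} L. van Iersel, R. Janssen, M. Jones, Y. Murakami, Orchard networks are trees with additional horizontal arcs, Bull.\ Math.\ Biol.\ 84 (2022) 76.

\bibitem{ier22} L. van Iersel, S. Kole, V. Moulton, L. Nipius, An algorithm for reconstructing level-2 phylogenetic networks from trinets, Inform.\ Process.\ Lett.\ 178 (2022) 106300.

\bibitem{ier14} L. van Iersel, V. Moulton, Trinets encode tree-child and level-2 phylogenetic networks, J. Math.\ Biol.\ 68 (2014) 1707--1729.

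\bibitem{jan21} R. Janssen, Y. Murakami, On cherry-picking and network containment, Theoret.\ Comput.\ Sci.\ 856 (2021) 121--150.

\bibitem{sem21} C. Semple, G. Toft, Trinets encode orchard phylogenetic networks, J. Math.\ Biol.\ 83 (2021) 28. Lemma numbers refer to arXiv:2012.02231.

\end{thebibliography}

\end{document}
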